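\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct extraction of non-canonical places]{A direct proof of the extraction of non-canonical places}
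\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraga proved that any finite set of divisors with log discrepancy in $[0,1)$ over a log canonical pair can be extracted as $\qq$-Cartier divisors, without extracting anything else.
His proof rests on the good minimal models of Birkar and Hacon--Xu.
We replace that theorem by a short induction on the number of log canonical centers.
The same argument proves the existence of log canonical flips.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns birational models of a log canonical pair with prescribed exceptional divisors.
We construct them by removing the log canonical centers from the problem one at a time.
The main tools are log canonical models of klt pairs~\cite{BCHM10}, the canonical bundle formula, and Fujino's vanishing theorem.
We obtain a new proof of the following theorem of Moraga~\cite[Theorem 1]{Mor19}.

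\begin{introthm}\label{thm:extraction}
Let $(X,B)$ be a log canonical pair with rational boundary, and let $\mathcal V$ be a finite set of divisorial valuations whose log discrepancies lie in $[0,1)$.
There is a projective birational morphism $\pi\colon Y\to X$, with $Y$ normal, such that:
\begin{enumerate}
\item $\Ex(\pi)$ has pure codimension one,
\item each component of $\Ex(\pi)$ is $\qq$-Cartier,
\item these components are exactly the members of $\mathcal V$ that are not already divisors on $X$, and
\item $-D$ is $\pi$-ample for some effective divisor $D$ with support $\Ex(\pi)$.
\end{enumerate}
Moreover, $Y$ carries a boundary $B_Y$ such that:
\begin{enumerate}
\setcounter{enumi}{4}
\item $B_Y-\pi_*^{-1}B$ is $\pi$-exceptional,
\item the pair $(Y,B_Y)$ is log canonical,
\item $K_Y+B_Y$ is $\pi$-ample, and
\item $\Ex(\pi)$ contains no log canonical center of $(Y,B_Y)$.
\end{enumerate}
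\end{introthm}

For klt pairs, such extractions go back to~\cite[Corollary 1.4.3]{BCHM10}.
In the log canonical case, Moraga passes to a dlt modification and applies the theorem on good minimal models of Birkar~\cite[Theorem 1.1]{Bir12} and Hacon--Xu~\cite[Theorem 1.6]{HX13}.
Related modifications are constructed in~\cite[\S 1.4]{Kol13} and~\cite{FH21}.
Moraga's deduction is short, because the theorem he quotes contains the whole difficulty.
Some such difficulty must be present, since Theorem~\ref{thm:extraction} implies the existence of log canonical flips (Remark~\ref{rem:converse}).

The proofs of Birkar and Hacon--Xu need an induction on dimension through non-birational fibrations, special termination, termination with scaling for dlt pairs, and a semiampleness theorem for non-normal pairs.
The last of these rests on Koll\'ar's gluing theory~\cite{Kol13} or on the finiteness of log pluricanonical representations~\cite{FG14a}.
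Landi~\cite{Lan26} has recently explained how the second can stand in for the first.
The proof below uses none of these ingredients, and it does not use dlt modifications.
It is in this sense that it is simpler: it replaces the theorem of Birkar and Hacon--Xu together with the deduction from it.
All the results we quote are listed in Section~\ref{sec:prelim}, and none of them depends on log canonical flips.

The induction is carried out for a weighted statement.
Roughly speaking, the anti-ample model of a combination $F$ of divisors over $X$ is the model on which $-F$ becomes ample; see Definition~\ref{def:model}.

\begin{introthm}\label{thm:model}
Let $(X,B)$ be a log canonical pair with rational boundary.
Every finite combination $F$ of non-canonical places of $(X,B)$ with positive rational coefficients has an anti-ample model.
\end{introthm}

Here is the idea of the proof.
Let $Z$ be minimal among the log canonical centers not contained in the image of $F$, and let $E$ be a log canonical place over $Z$.
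By induction, $F+tE$ has an anti-ample model for every rational $t>0$.
As $t\to0$, the restrictions of $F$ to $E$ on these models converge, and the limit is the solution of a klt problem on a finite cover of $Z$.
A multiple of the limit is close to the divisor of an ideal, and log canonicity forces the error to vanish.
So $-F$ is semiample along $E$ for small $t$, and away from $E$ this is automatic.

Several ideas are borrowed.
Perturbing by components of coefficient one is the starting point of~\cite{Bir12,HX13}.
Taking a limit of restricted divisors and approximating it by Dirichlet's theorem is Shokurov's method for pl flips~\cite{Sho03}, developed in~\cite{HM10}.
Hashizume~\cite{Has19} uses the canonical bundle formula in extending the theorems of Birkar and Hacon--Xu to real boundaries.
Symmetric functions are used to descend sections from a normalization in~\cite{Fuj00}.
The passage from one divisor to several, in the proof of Theorem~\ref{thm:extraction}, is Moraga's.

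As a by-product we recover the following result of~\cite{Bir12,HX13}.

\begin{introcor}\label{cor:flips}
Flips exist for log canonical pairs with rational boundary.
\end{introcor}

\section{Preliminaries}\label{sec:prelim}

Varieties are quasi-projective over an algebraically closed field of characteristic zero.
The models we construct are canonical and commute with extension of this field, so by the Lefschetz principle we take it to be $\cc$.
We follow the terminology of~\cite{KM98}.

\begin{definition}
A \emph{model} of $X$ is a normal variety $Y$ with a projective birational morphism $Y\to X$.
Given a log canonical (lc) pair $(X,B)$, we write $K_Y+\Delta_Y$ for the pull-back of $K_X+B$, and $a_P(X,B)$ for the log discrepancy of a prime divisor $P$ over $X$.
We call $P$ a \emph{non-canonical place} if $a_P(X,B)<1$, and an \emph{lc place} if $a_P(X,B)=0$.
Here $P$ may be a divisor on $X$.
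The centers of lc places are the \emph{lc centers}; they are finite in number.
\end{definition}

\begin{definition}
We identify an $\rr$-Cartier divisor $D$ on a model with its pull-backs to higher models.
Thus divisors on different models can be added and compared, and $\ord_P(D)$ is defined for every $P$.
The \emph{trace} of $D$ on a model $Y$ is $\sum_{P\subset Y}\ord_P(D)P$.
We use the negativity lemma~\cite[Lemma 3.39]{KM98} in the following form, which we call \emph{negativity}:
if $-D$ is nef over $Y$, and the trace of $D$ on $Y$ is at least an $\rr$-Cartier divisor $D'$ of $Y$, then $D\ge D'$.
\end{definition}

\begin{definition}\label{def:model}
Let $F=\sum c_PP$ be a finite formal combination of prime divisors over a normal variety $X$, with real coefficients $c_P>0$.
Let $C(F)\subset X$ be the union of their centers.
For a model $\pi\colon Y\to X$, let $F_Y$ be the sum of those terms that are divisors on $Y$.
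We call $Y$ an \emph{anti-ample model} of $F$ if
\begin{enumerate}
\item[(a)] every $\pi$-exceptional prime divisor is a component of $F$,
\item[(b)] $-F_Y$ is $\rr$-Cartier and $\pi$-ample, and
\item[(c)] $\ord_P(F_Y)\ge c_P$ for every component $P$ of $F$.
\end{enumerate}
By (b) every contracted curve lies in $\Supp F_Y$, and by (c) this support maps onto $C(F)$.
Hence $\Supp F_Y=\pi^{-1}(C(F))$, and $\pi$ is an isomorphism elsewhere.

If $F$ is rational and $m$ is sufficiently divisible, then (a) and (c) give
\[
\pi_*\oo_Y(-mF_Y)=\mathfrak a_m(F):=\{h\in\oo_X\mid \ord_P(h)\ge mc_P\text{ for all components }P\}.
\]
So $Y=\Proj_X\bigoplus_m\mathfrak a_m(F)$.
In particular $Y$ is unique, and its existence is a local question on $X$.
\end{definition}

We will quote the following results.

\begin{enumerate}
\item[(R1)] \emph{Klt models} \cite[Theorem 1.2]{BCHM10}.
Let $W$ be a model of a normal variety $T$, and let $(W,\Gamma)$ be klt, with $\Gamma$ an $\rr$-divisor.
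There is a birational contraction $\phi\colon W\dashrightarrow Y$ to a model of $T$ such that $K_Y+\phi_*\Gamma$ is ample over $T$ and $K_W+\Gamma\ge K_Y+\phi_*\Gamma$.

\item[(R2)] \emph{Canonical bundle formula} \cite[Theorem 3.6]{FG14b}, extending~\cite{Amb04}.
Let $(S,\Delta_S)$ be lc and let $S\to T$ be a contraction with $K_S+\Delta_S\sim_{\qq,T}0$.
Say that a prime divisor $P$ over $S$ is \emph{above} a prime divisor $Q$ over $T$ if $\ord_P|_{\cc(T)}=e_P\ord_Q$ for an integer $e_P\ge1$.
Put
\[
\alpha(Q)=\min\{a_P(S,\Delta_S)/e_P\mid P\text{ is above }Q\}.
\]
On every sufficiently high resolution $W\to T$, the sum $\Delta_W=\sum_{Q\subset W}(1-\alpha(Q))Q$ is a $\qq$-divisor, $-(K_W+\Delta_W)$ is nef over $T$, and $\alpha(Q)=a_Q(W,\Delta_W)$ for all $Q$ over $T$.

\item[(R3)] \emph{Vanishing and two of its consequences.}
Let $(Y,\Delta)$ be lc.
\begin{enumerate}
\item[(i)] If $Y$ is projective over an affine variety, and $L$ is a $\qq$-Cartier Weil divisor with $L-(K_Y+\Delta)$ ample, then $H^1(Y,\oo_Y(L))=0$ \cite[Theorem 1.7]{Fuj14}.
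\item[(ii)] An lc center that is minimal among those containing a point is normal at that point \cite[Theorem 9.1]{Fuj11}.
\item[(iii)] Let $E$ be a component of $\lfloor\Delta\rfloor$. Then $\oo_E$ has depth at least two at each point of codimension at least two in $E$ that is not the generic point of an lc center. This is \cite[Theorem 3]{Kol11} applied to $\oo_Y$ and $\oo_Y(-E)$.
\end{enumerate}

\item[(R4)] \emph{Adjunction} \cite[\S\S16--17]{Kol92}.
Let $(Y,E+\Gamma)$ be lc, with $E$ prime and $\Gamma\ge0$, and let $S\to E$ be the normalization.
Then $(K_Y+E+\Gamma)|_S=K_S+\Gamma_S$, where $\Gamma_S\ge0$ and $(S,\Gamma_S)$ is lc.
If a prime divisor $P\subset E$ is not an lc center, then $E$ is regular at the generic point of $P$.
In that case there is $m\ge1$ such that $m$ times any Weil divisor of $Y$ is Cartier at this point, and $\Gamma_S$ has coefficient at least $1-\frac1m$ along $P$.

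\item[(R5)] \emph{Negativity for fibrations} \cite[Lemma 3.22]{Sho03}; see \cite[Lemma 3.3]{Bir12} for a proof by hyperplane sections.
Let $S\to T$ be a contraction of normal varieties with $S$ smooth.
Let $D$ be a vertical $\rr$-divisor such that $-D$ is numerically a limit of movable divisors over $T$.
If each prime divisor of $T$ is dominated by a prime divisor whose coefficient in $D$ is non-negative, then $D\ge0$.

\item[(R6)] \emph{The Izumi--Rees theorem} \cite{Ree89}.
If two prime divisors $P,P'$ over a normal affine variety have the same center, there is $\kappa>0$ with $\ord_P\ge\kappa\ord_{P'}$ on regular functions.
\end{enumerate}

\begin{lemma}\label{lem:izumi}
Let $X$ be affine, and let $P$ be a prime divisor over $X$ with center in $C(F)$.
There is $\delta_P>0$ such that $\ord_P(F'_Y)\ge\delta_P$ whenever $F'\ge F$ is rational and $Y$ is its anti-ample model.
\end{lemma}

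\begin{proof}
Choose a component $P'$ of $F$ whose center contains the center of $P$, and realize $P'$ on a resolution.
Blow up a subvariety of $P'$ that maps onto the center of $P$.
This gives a divisor $P''$ with the same center as $P$, and with $\ord_{P''}\ge\ord_{P'}$ on regular functions.
By (R6), $\ord_P(h)\ge\kappa mc_{P'}$ for all $h\in\mathfrak a_m(F)$.
For divisible $m$, the sheaf $\oo_Y(-mF'_Y)$ is generated by $\mathfrak a_m(F')\subset\mathfrak a_m(F)$.
So we can take $\delta_P=\kappa c_{P'}$.
\end{proof}

\section{Proof of the main Theorem}

We begin with three lemmas.
The first is the klt case of Theorem~\ref{thm:model}, in a form that also applies to the base of a canonical bundle formula.
Its proof is the usual one, as in~\cite[Corollary 1.4.3]{BCHM10}.

\begin{lemma}\label{lem:klt}
Let $p\colon W\to T$ be a resolution of a normal affine variety.
Let $\Delta_W$ be a $\qq$-divisor with coefficients at most one such that $p_*\Delta_W\ge0$, the set $\Ex(p)\cup\Supp\Delta_W$ is a simple normal crossing divisor, and $-(K_W+\Delta_W)$ is nef over $T$.
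Let $G\ge0$ be an $\rr$-divisor on $W$.
Assume that every component of $G$ has positive coefficient in $\Delta_W$, and that every divisor of coefficient one in $\Delta_W$ is a component of $G$.
Then $G$ has an anti-ample model over $T$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ and an effective divisor $N$, whose components are exactly the $p$-exceptional divisors outside $G$, so that $\Gamma=\Delta_W-\epsilon G+N$ has coefficients in $[0,1)$.
As $-(K_W+\Delta_W)$ is nef and big over $T$, it is $\qq$-linearly equivalent to some $M\ge0$ with $(W,\Gamma+M)$ klt.
We have $K_W+\Gamma+M\sim_\rr N-\epsilon G$.
So (R1) gives a model $Y$ on which $N_Y-\epsilon G_Y$ is ample and $N-\epsilon G\ge N_Y-\epsilon G_Y$.
Negativity over $T$ gives $\epsilon G_Y-N_Y\ge0$, hence $N_Y=0$.
Conditions (a), (b) and (c) follow.
\end{proof}

The other two lemmas share the following setting.
\begin{enumerate}
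\item[$(\ast)$] The pair $(Y,\Delta)$ is lc of dimension $n\ge2$, and $\Delta\ge E+\epsilon F$ for a rational $\epsilon>0$.
Here $E$ is a $\qq$-Cartier prime divisor and $F$ is an effective $\qq$-Cartier Weil divisor.
We write $S\to E$ for the normalization, and $(K_Y+\Delta)|_S=K_S+\Delta_S$.
\end{enumerate}
Note that $\Supp F$ contains no lc center of $(Y,\Delta-\epsilon F)$.

\begin{lemma}\label{lem:rigid}
In the setting $(\ast)$, let $r\ge1$ be an integer and let $\mathfrak c\subset\oo_S$ be a non-zero ideal generated by global functions.
Assume that
\[
|\ord_P(\mathfrak c)-r\ord_P(F|_S)|\le\tfrac{\epsilon}{n}\ord_P(F|_S)
\]
for every prime divisor $P$ over $S$.
Then $-F|_S$ is semiample.
\end{lemma}

\begin{proof}
Let $P\subset S$ be a component of $F|_S$.
By (R4) for $(Y,\Delta-\epsilon F)$, there is $m$ with
\[
\ord_P(F|_S)\in\tfrac1m\zz
\qquad\text{and}\qquad
1\ge\operatorname{coeff}_P\Delta_S\ge1-\tfrac1m+\epsilon\ord_P(F|_S).
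\]
The number $\ord_P(\mathfrak c)-r\ord_P(F|_S)$ lies in $\frac1m\zz$ and has absolute value at most $\frac1{nm}$, so it is zero.

Let $h_1,\dots,h_n$ be general linear combinations of generators of $\mathfrak c$.
By what we have just shown, the $M_i=\operatorname{div}(h_i)-rF|_S$ are effective $\qq$-Cartier divisors with integer coefficients.
On a log resolution of $(S,\Delta_S)$ and $\mathfrak c$, the pull-back of $M_i$ is at most the sum of $\frac\epsilon nF|_S$ and a general member of a free linear system.
By Bertini's theorem,
\[
\bigl(S,\ (\Delta_S-\epsilon F|_S)+M_1+\dots+M_n\bigr)
\]
is lc, and $\Delta_S-\epsilon F|_S\ge0$.

We recall a standard bound (cf.~\cite[18.22]{Kol92}).
If the boundary of an lc pair of dimension $d$ is at least a sum of $k$ effective $\qq$-Cartier Weil divisors through one point, then $k\le d$.
Indeed, local index one covers preserve log canonicity and make these divisors Cartier.
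Adjunction to a component of one of them then lowers both $k$ and $d$ by one, and the case $d=1$ is clear.

Since $\dim S=n-1$, the divisors $M_1,\dots,M_n$ have no common point.
\end{proof}

\begin{lemma}\label{lem:lift}
In the setting $(\ast)$, let $\pi\colon Y\to X$ be a model of a normal affine variety with $K_Y+\Delta\sim_{\qq,X}0$.
Put $Z=\pi(E)$ and $C=\pi(\Supp F)$.
Assume that $-(F+tE)$ is ample for some rational $t>0$, that $\Supp F=\pi^{-1}(C)$, and that $Z\setminus C$ is normal.
If $-F|_S$ is semiample, then so is $-F$.
\end{lemma}

\begin{proof}
Since $-F=-(F+tE)+tE$, the stable base locus of $-F$ lies in $E$.
So $-F$ is nef over $X$, and $-(F+sE)$ is ample for $0<s\le t$.
Fix $r$ such that $rF$ is Cartier and $-rF|_S$ is globally generated.
Applying (R3)(i) to $(Y,\Delta-(1-s)E)$ with $s$ small, we get $H^1(Y,\oo_Y(-irF-E))=0$ for all $i\ge1$.
Thus sections of $\oo_E(-irF)$ lift to $Y$, and it suffices to show that $-F|_E$ is semiample.

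The ring $\oo(S)$ is finite over $\oo(Z)$, and $\mathfrak c=H^0(S,\oo_S(-rF|_S))$ is an ideal in it.
Let $K\subset L$ be the fraction fields of $\oo(Z)\subset\oo(S)$, and let $\bar K\supset L$ be an algebraic closure.
Let $\tau$ run over the $d=[L:K]$ embeddings $L\to\bar K$ over $K$.
For $h\in\mathfrak c$, let $\sigma_i(h)\in K$ be the $i$-th elementary symmetric function of the $\tau(h)$.
We claim that
\begin{equation}\label{eq:sigma}
\ord_P(\sigma_i(h))\ge ir\ord_P(F|_S)\quad\text{for every prime divisor }P\subset S.
\end{equation}

Extend $\ord_P|_L$ to a valuation $w$ of $\bar K$, with valuation ring $R\supset\oo(Z)$.
The fiber $E_{\bar K}=E\times_Z\Spec\bar K$ is connected.
Indeed, $-E$ is ample over $X\setminus C$, so $E_{\bar K}$ is set-theoretically a geometric fiber of $\pi$.
Each $\bar K$-point $x$ of $E_{\bar K}$ extends to a morphism $\Spec R\to E$.
Let $\lambda(x)$ be the value of $w$ on the pull-back of a local equation of $rF$.
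The scheme $S_{\bar K}$ is a disjoint union of non-empty pieces $S_\tau$ indexed by the embeddings $\tau$.
As $\mathfrak c$ generates $\oo_S(-rF|_S)$, the function $\lambda$ is constant on the image of $S_\tau$, with value $w(\tau\mathfrak c)$.
These finitely many closed images cover the connected set $E_{\bar K}$.
Hence $w(\tau\mathfrak c)=w(\mathfrak c)=r\ord_P(F|_S)$ for all $\tau$, which gives~\eqref{eq:sigma}.

View $\sigma_i(h)$ as a rational section of $\oo_E(-irF)$.
It is integral over $\oo(Z)$, so it is regular on the normal variety $Z\setminus C$, and hence on $E\setminus\Supp F$.
It is regular at the generic points of $E\cap\Supp F$ by~\eqref{eq:sigma} and (R4).
By (R3)(iii) for $(Y,\Delta-\epsilon F)$, it is regular on all of $E$.
Finally,
\[
h^d-\sigma_1(h)h^{d-1}+\dots\pm\sigma_d(h)=0.
\]
So wherever the section $h$ is non-zero, one of the sections $\sigma_i(h)$ is non-zero.
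Therefore the $\sigma_i(h)$, for $h\in\mathfrak c$ and $1\le i\le d$, have no common zero on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We argue for all $(X,B)$ and $F=\sum c_PP$ at once, by induction on the number of lc centers not contained in $C=C(F)$.
We may assume that $X$ is affine of dimension $n\ge2$, and that the $c_P$ are integers.
Fix a rational $\epsilon>0$ with $\epsilon c_P\le1-a_P(X,B)$ for all components $P$ of $F$.

Suppose first that $C$ contains all lc centers.
Take a log resolution $W$ on which all components of $F$ appear.
Let $G=F+\delta\sum P$, where $P$ runs over the divisors of coefficient one in $\Delta_W$ that are not in $F$.
Here $\delta>0$ is rational and smaller than the corresponding constants $\delta_P$ of Lemma~\ref{lem:izumi}.
By Lemma~\ref{lem:klt}, $G$ has an anti-ample model $Y$.
Each added $P$ satisfies $\ord_P(G_Y)\ge\delta_P>\delta$, so it is not a divisor on $Y$.
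Hence $Y$ is an anti-ample model of $F$.

From now on, let $Z$ be minimal among the lc centers not contained in $C$, and let $E$ be an lc place with center $Z$.
By (R3)(ii), $Z\setminus C$ is normal.
Let $H$ be the Cartier divisor defined by the ideal of $C$ on its normalized blow-up.

\medskip
\noindent\emph{Step 1: The models of $F+tE$.}
By induction, $F+tE$ has an anti-ample model $Y(t)$ for each rational $t>0$.
Over $X\setminus C$ it is the anti-ample model of $E$.
So there it does not depend on $t$, and $E$ is a divisor on $Y(t)$.

The inductive hypothesis also applies to $(Y(t),\Delta_{Y(t)})$ and $F_{Y(t)}+2tE$, since the complement of this divisor is isomorphic to $X\setminus(C\cup Z)$.
It gives a small model $Y'\to Y(t)$ on which both $F_{Y'}$ and $E$ are $\qq$-Cartier.
For rational $t'$ slightly larger than $t$, the divisor $-(F_{Y'}+t'E)$ is ample over $X$, so $Y'=Y(t')$.

We can therefore choose rational numbers $t_0>t_1>\cdots$ tending to zero such that $F$ and $E$ define $\qq$-Cartier divisors $F_j$ and $E_j$ on $Y_j=Y(t_j)$.
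After passing to a subsequence, the same components of $F$ appear on all the $Y_j$.
The $Y_j$ are then isomorphic in codimension one, and negativity gives
\[
F_j+t_jE_j\ge F_k+t_jE_k\qquad\text{for all }j,k.
\]
For $j>k$ we obtain $t_j(E_k-E_j)\le F_j-F_k\le t_k(E_k-E_j)$, and hence $E_j\le E_k$ and $F_j\ge F_k$.
Put
\[
U_j=F_j+t_j(E_j-E_0).
\]
Then $U_j$ is supported over $C$, the divisor $-U_j$ is nef over $Y_0$, and
\begin{equation}\label{eq:U}
F_k+t_j(E_k-E_0)\le U_j\le F_j\qquad\text{for all }j,k.
\end{equation}

There are constants $\delta,c>0$ such that
\begin{equation}\label{eq:H}
\delta H\le U_j\le F_j\le cH\qquad\text{for }j\gg0.
\end{equation}
The last inequality holds by negativity, with $c=\max c_P$.
For the first, fix a resolution of $Y_0$ on which $H$ is defined.
Along each component $P$ of $H$ there, Lemma~\ref{lem:izumi} gives $\ord_P(U_j)\ge\delta_P-t_j\ord_P(E_0)$.
So for some $\delta>0$ the trace of $U_j$ is at least $\delta H$ for $j\gg0$, and negativity applies.

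\medskip
\noindent\emph{Step 2: The limit on $E$.}
Let $S_j$ be the normalization of $E_j$, with the boundary $\Delta_{S_j}$ given by adjunction.
These pairs are crepant birational, because the pairs $(Y_j,\Delta_{Y_j})$ are.
We write $a(P)$ for their common log discrepancy function.
Each $S_j$ has a contraction to the normalization $T$ of $Z$ in the field $\cc(E)$, and $K_{S_j}+\Delta_{S_j}\sim_{\qq,T}0$.

In Steps 2--4 we show that $-F_j|_{S_j}$ is semiample for $j\gg0$.
This is trivial if $Z\cap C=\emptyset$, so we may assume that $\dim T>0$.
A $\qq$-Cartier divisor supported over $C$, on any model of $X$, restricts to a divisor on a model of $S_0$, and restriction preserves inequalities.
In these three steps, $F_j$, $U_j$ and $H$ denote the restrictions.
Note that $H$ is pulled back from a model of $T$.

The $F_j$ increase, so by~\eqref{eq:U} and~\eqref{eq:H} the limit
\[
\psi(P)=\lim_j\ord_P(F_j)=\lim_j\ord_P(U_j)
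\]
exists for each prime divisor $P$ over $S_0$.
It is positive if $P$ lies over $C$, and zero otherwise.
On a resolution $S'\to S_0$, put $\psi_{S'}=\sum_{P\subset S'}\psi(P)P$.
Since $-(F+t_jE)$ is ample on $Y_j$, the trace of $-U_j$ on $S'$ is the sum of a movable class and $t_j$ times the fixed class $E_0|_{S'}$.
Hence $-\psi_{S'}$ is a limit of movable divisors.

Let $Q$ be a prime divisor over $T$.
We claim that the ratio
\[
g_Q=\psi(P)/e_P
\]
is the same for all $P$ above $Q$.
Given two such divisors, realize them on a resolution $S'$ with a contraction $f\colon S'\to T'$ to a smooth model of $T$ containing $Q$.
Shrink $T'$ around the generic point of $Q$, so that all components of $\psi_{S'}$ and $f^*Q$ dominate $Q$.
Let $g$ be the least number with $\psi_{S'}\le gf^*Q$.
Then (R5) applies to $\psi_{S'}-gf^*Q$ and shows that it is zero.
This proves the claim.

\medskip
\noindent\emph{Step 3: The limit comes from an anti-ample model over $T$.}
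Let $\alpha$ and $(W,\Delta_W)$ be given by (R2) for $S_0\to T$.
We take $W$ so high that $H$ is defined on it and all divisors in question have simple normal crossings.
The coefficients of $\Delta_W$ are at most one, and its push-forward to $T$ is effective because $\Delta_{S_0}\ge0$.

If $\alpha(Q)=0$, then $Q$ lies over $C$.
Indeed, some $P$ above $Q$ has $a(P)=0$.
On a log resolution of $(Y_0,\Delta_{Y_0})$, the center of $P$ is a stratum of the divisors of coefficient one.
So its image in $X$ is an lc center strictly contained in $Z$, and it lies in $C$ by minimality.

It follows that all coefficients of $\Delta_W-\epsilon\delta H$ are less than one.
By~\cite[Proposition 2.36]{KM98}, the set
\[
\mathcal Q=\{Q\mid Q\text{ lies over }C\text{ and }\alpha(Q)+\epsilon\delta\ord_Q(H)\le1\}
\]
is finite.
Replacing $W$ by a higher resolution, we assume that the members of $\mathcal Q$ are divisors on $W$.
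Let $G=\sum g_QQ$, summed over the divisors $Q\subset W$ that lie over $C$ and have $\alpha(Q)<1$.
By Lemma~\ref{lem:klt}, $G$ has an anti-ample model $T^+\to T$.
Put $\Psi=G_{T^+}$.
We claim that for every $\eta>0$,
\begin{equation}\label{eq:uniform}
\Psi-\eta H\le F_j\le\Psi\qquad\text{for }j\gg0.
\end{equation}

Let $j\gg0$ and let $P\subset S_j$ be a prime divisor lying over $C$.
The restriction of $\ord_P$ to $\cc(T)$ is non-trivial, so it is divisorial by Abhyankar's inequality and~\cite[Lemma 2.45]{KM98}.
Thus $P$ is above some $Q$.
Since $\Delta_{S_j}\ge\epsilon F_j$, we have
\[
e_P\bigl(\alpha(Q)+\epsilon\delta\ord_Q(H)\bigr)\le a(P)+\epsilon\ord_P(F_j)\le1.
\]
So $Q\in\mathcal Q$, and $Q$ is a component of $G$.
Condition (c) gives
\[
\ord_P(\Psi)\ge e_Pg_Q=\psi(P)\ge\ord_P(F_j).
\]
Thus the trace of $\Psi$ on $S_j$ is at least $F_j$, and $\Psi\ge F_j$ by negativity.

Next, every prime divisor of $T^+$ lying over $C$ is a component of $G$.
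For a divisor exceptional over $T$, this is condition (a).
A divisor of $T$ is dominated by a prime divisor of $S_j$, so the previous paragraph applies to it.
Now fix a resolution $S'\to S_0$ dominating $T^+$ and $W$.
By the claim in Step 2, $\psi_{S'}-\Psi$ has coefficient zero along every prime divisor that dominates a divisor of $T^+$.
So $\psi_{S'}\ge\Psi$ by (R5).
The traces of the $U_j$ on $S'$ are supported on $H$ and converge to $\psi_{S'}$, so they are at least $\Psi-\eta H$ for $j\gg0$.
Negativity gives $F_j\ge U_j\ge\Psi-\eta H$.
This proves~\eqref{eq:uniform}.

\medskip
\noindent\emph{Step 4: Approximation.}
As $-\Psi$ is ample over the affine variety $T$, we can write $\Psi=\sum\lambda_iG_i$ with real $\lambda_i>0$.
Here the $G_i$ are effective Cartier divisors on $T^+$, supported over $C$, with $-G_i$ globally generated.
By Dirichlet's theorem, there are integers $r\ge1$ and $n_i\ge0$ with all $|n_i-r\lambda_i|$ as small as we like.
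So we can arrange that the ideal $\mathfrak c=H^0(T^+,\oo_{T^+}(-\sum n_iG_i))\subset\oo(T)$ satisfies
\[
|\ord_P(\mathfrak c)-r\ord_P(\Psi)|\le\tfrac{\epsilon\delta}{2n}\ord_P(H)
\]
for every prime divisor $P$ over $S_0$.
With $r$ fixed, apply~\eqref{eq:uniform} with $\eta=\frac{\epsilon\delta}{2nr}$, and then~\eqref{eq:H}.
For $j\gg0$ and all $P$ we get
\[
|\ord_P(\mathfrak c)-r\ord_P(F_j)|\le\tfrac{\epsilon\delta}{n}\ord_P(H)\le\tfrac\epsilon n\ord_P(F_j).
\]
By Lemma~\ref{lem:rigid}, $-F_j$ is semiample on $S_j$.

\medskip
\noindent\emph{Step 5: Conclusion.}
We return to divisors on models of $X$, and fix $j\gg0$.
By~\eqref{eq:H}, the support of $F_j$ is the preimage of $C$ in $Y_j$.
So Lemma~\ref{lem:lift} shows that $-F_j$ is semiample.
Let $Y_j\to Y$ be the contraction over $X$ that it defines.
Then $F_j$ is the pull-back of $F_Y$, and $-F_Y$ is ample, which is (b).
As $F_Y$ is zero over $X\setminus C$, the morphism $Y\to X$ is an isomorphism there.
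So $E$ is not one of its exceptional divisors, and (a) holds.
Finally, since $-F_j$ is nef, negativity gives $F_j\ge F_k$ for all $k$.
For each component $P$ of $F$ we deduce
\[
\ord_P(F_Y)\ge\ord_P(F_k)\ge c_P-t_k\ord_P(E_k)\ge c_P-t_k\ord_P(E_0).
\]
Letting $k\to\infty$ gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extraction}]
Discard the members of $\mathcal V$ that are divisors on $X$.
We prove (1)--(4) by induction on $|\mathcal V|$, the empty case being trivial.
Let $P\in\mathcal V$, and let $Y'$ and $D'$ satisfy (1)--(4) for $\mathcal V\setminus\{P\}$.
The divisor $\Delta_{Y'}$ is effective, so $(Y',\Delta_{Y'})$ is an lc pair, and $P$ is an exceptional non-canonical place of it.
Let $\mu\colon Y\to Y'$ be the anti-ample model of $P$ given by Theorem~\ref{thm:model}.
Then $\Ex(\mu)=P$, and $-P$ is $\qq$-Cartier and $\mu$-ample.
The strict transform of a $\qq$-Cartier divisor differs from its pull-back by a multiple of $P$, so it is $\qq$-Cartier.
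Hence (1)--(4) hold with $D=P+m\mu^*D'$ for $m$ large and divisible.

Every component of $D$ has positive coefficient in $\Delta_Y$.
So $B_Y=\Delta_Y-\epsilon D$ is a boundary for small rational $\epsilon>0$, and it satisfies (5) and (6).
We have $K_Y+B_Y\sim_{\qq,X}-\epsilon D$, which gives (7).
A prime divisor $Q$ over $Y$ with center in $\Ex(\pi)=\Supp D$ has $a_Q(Y,B_Y)\ge\epsilon\ord_Q(D)>0$, which gives (8).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flips}]
Let $f\colon X\to Z$ be a flipping contraction for an lc pair $(X,B)$.
We may assume that $Z$ is affine.
Take a general $A\in|-m(K_X+B)|$ with $m$ large and divisible, and put $D=f_*A$ and $B_Z=f_*B+\frac1mD$.
Then $(Z,B_Z)$ is lc, with crepant pull-back $(X,B+\frac1mA)$.
The anti-ample model $X^+\to Z$ of $D$ is small, and $K_{X^+}+B^+\sim_\qq-\frac1mD_{X^+}$ is ample, where $B^+$ is the strict transform of $B$.
So $X^+$ is the flip.
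\end{proof}

\begin{remark}\label{rem:converse}
Corollary~\ref{cor:flips} also follows from the bare statement of Theorem~\ref{thm:extraction}.
In the notation above, consider the lc pair $(Z\times\mathbb A^1,\,B_Z\times\mathbb A^1+Z\times\{0\})$.
Blowing up the generic point of $D\times\{0\}$ gives an exceptional divisor $P$ with log discrepancy $1-\frac1m$.
Theorem~\ref{thm:extraction} for $\mathcal V=\{P\}$ shows that $\bigoplus_k\mathfrak a_k(P)$ is finitely generated.
Its image under restriction to $Z\times\{0\}$ is $\bigoplus_k\oo_Z(-kD)$, whose $\Proj$ is the flip.
\end{remark}

\end{document}
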